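# Local Projections Attain the Limit of Robust Impulse Response Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** How little can be assumed about the dynamics of a time series if we want reliable confidence intervals for its impulse responses? For linear processes, we show that the answer depends on one number: the information that the past carries about the next $T$ observations, where $T$ is the sample size. If this predictive information is below $\sqrt{T/h}$ by any power of $T$, the textbook lag-augmented local projection interval at horizon $h$ is uniformly valid once enough lags are included. Apart from polynomial growth, nothing else is assumed about lag order, roots, spectrum, or summability. If the information may exceed $\sqrt{T/h}$ by a power of $T$, then every valid interval, however constructed, must be wider by a power of $T$. Local projection also attains the minimax rate exponent wherever bounded responses can be estimated consistently. The lag length may be almost as large as the sample size, and it may be chosen from the admissible range by any data-dependent rule.

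*Keywords:* impulse response, lag selection, local projection, predictive information, uniform inference.

## 1 Introduction

The main argument for local projections (Jordà, 2005) is that they rely on fewer assumptions than vector autoregressions (VARs). Montiel Olea and Plagborg-Møller (2021, henceforth MOPM) gave this argument a formal basis. They proved that a local projection (LP) with lagged controls, heteroskedasticity-robust standard errors, and normal critical values is valid uniformly over persistence and over a wide range of horizons. Their theorem assumes a VAR of known, finite order with a particular root structure, and it imposes a high-level condition on the regressors. They left infinite-order dynamics and the choice of lag length as open problems.

Later work has enlarged the list of processes for which LP is valid. This paper asks where the list ends. How robust can *any* impulse response confidence interval be, and how close does LP come?

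We answer both questions for linear processes. Let $\mathcal I_T$ be the predictive information of the process, that is, twice the Gaussian mutual information between its history and its next $T$ observations. The boundary is

$$\mathcal I_T\approx\sqrt{T/h}.$$

Below it, the ordinary LP interval with many lags has uniformly correct asymptotic coverage. This one condition covers unit roots of any multiplicity and frequency, cointegration, long memory, moving average unit roots, and autoregressive coefficients that are not summable. Above the boundary, no procedure can combine valid coverage with the precision that LP reports. Thus, up to arbitrarily small powers of $T$, no method of comparable precision tolerates more predictive information than least squares with enough lags.

Reaching the boundary requires far more than $\sqrt T$ lags. Time series regressions with that many controls are in general biased to first order. Our main technical result is that LP is not, even when the sample moments of the controls do not concentrate. We also show that the t-statistics for all admissible lag lengths are simultaneously close to one normal variable. Choosing among them after seeing the data therefore leaves coverage intact.

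The generality has a cost. We need more moments than MOPM, and our heteroskedasticity assumption excludes leverage effects. Our conditions also hold with a slack of $T^\eta$ for an arbitrary $\eta>0$. In MOPM's own model we therefore cover horizons up to any power of $T$ below one, whereas they cover all $h=o(T)$.

**Related Literature.** The closest results are those of Xu (2026) and Montiel Olea, Plagborg-Møller, Qian, and Wolf (2026). Xu develops uniform LP theory for VARs of unknown and possibly infinite order, under conditions on the roots and on the decay of the coefficients. He allows general martingale difference shocks and proves efficiency at fixed horizons. Montiel Olea et al. show that LP is doubly robust: it tolerates misspecification of order $o(T^{-1/4})$ around a stationary finite-order VAR. Their result is pointwise and concerns fixed horizons. We use their insight that the bias is a product of two errors. Holberg and Ditlevsen (2023) and Guo, Wang, and Xu (2026) obtain other uniformity results in finite-order models. To our knowledge, earlier LP theory neither allows lag lengths above $\sqrt T$ nor identifies a boundary that binds all procedures.

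Classical distribution theory for long autoregressions assumes stationarity, $p^3/T\to0$ for the lag length $p$, and omitted coefficients whose absolute sum is $o(T^{-1/2})$ (Berk, 1974; Lewis and Reinsel, 1985). Poskitt (2007) studies autoregressive approximation of fractional and noninvertible processes. The benefit of many controls is known in cross-sectional partially linear models (Donald and Newey, 1994; Newey and Robins, 2018). Mikusheva and Sølvsten (2025) show why it generally fails to carry over to time series.

We take the term predictive information from Bialek, Nemenman, and Tishby (2001). Our lower bound uses nearly indistinguishable processes, in the tradition of Faust (1999) and Pötscher (2002). The proofs borrow MOPM's reverse-time martingale, the log-determinant approach to stochastic regressors of Lai and Wei (1982), and the block small-ball method of Simchowitz et al. (2018).

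**Outline.** Section 2 explains the results informally. Section 3 states the uniformity theorem. Section 4 compares LP with all other procedures, and Section 5 concludes. The appendices contain the proofs.

## 2 Overview of the Results

This section is heuristic and considers a scalar process $y_t=\sum_{k\ge0}\beta_ku_{t-k}$ with $\beta_0=1$. LP estimates $\beta_h$ by regressing $y_{t+h}$ on $y_t$ and $p$ lags. Its standard error is about $\sigma_h/\sqrt T$, where $\sigma_h^2=\sum_{k<h}\beta_k^2$.

**Omitted Lags.** Let $\delta_p$ be the proportional excess variance of the best one-step forecast that uses $p$ lags. After controlling for these lags, the regressor differs from $u_t$ by an error of size $\sqrt{\delta_p}$. The outcome carries an error of size at most $\sigma_h\sqrt{h\delta_p}$. The bias is bounded by their product, which is $\delta_p\sqrt{Th}$ standard errors.

Predictive information accumulates these forecast losses. For a stationary process, $\mathcal I_T=\sum_{k<T}\delta_k$, so $\delta_p\le\mathcal I_T/p$. With $p$ close to $T$, the bias is negligible if $\mathcal I_T\ll\sqrt{T/h}$.

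**Estimated Lags.** Estimating $p$ nuisance coefficients could add a bias of order $p/T$, which would be fatal. We rule this out in two steps.

First, suppose that the controls were lagged *shocks*. The estimation error is then a sum of products of shocks whose dates satisfy a linear equation with a nonzero right-hand side. Few patterns of repeated dates solve such an equation, so the bias of order $p/T$ does not arise.

Second, lagged data and lagged shocks span almost the same space. The sum of the squared sines of the angles between the two spaces is at most $\mathcal I_T$. We show that switching from one set of controls to the other costs only about $\mathcal I_T$ degrees of freedom, however large $p$ is.

**The Boundary.** Let $\mathcal I_T\le T^a$ and $h=T^\zeta$ with $\zeta<1$. The results divide the problem into three regions.

| Region | What is possible |
|---|---|
| $2a+\zeta<1$ | The textbook LP interval is uniformly valid. |
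| $a+\zeta<1<2a+\zeta$ | Every valid interval must be wider, but the LP estimator attains the optimal rate exponent. |
| $a+\zeta\ge1$ | No estimator is uniformly consistent, even for bounded responses. |

## 3 General Theory for Linear Processes

### 3.1 Model and Inference Procedure

We observe $y_1,\dots,y_T$ from the $n$-dimensional process

$$y_t=\sum_{k=0}^{t+T_0-1}\Theta_ku_{t-k},\qquad\Theta_0=I. \tag{1}$$

The presample length $T_0\in\{0,1,\dots,\infty\}$ is unknown. Zero initial conditions correspond to $T_0=0$ and an infinite past to $T_0=\infty$. The dimension $n$ is fixed, while $\Theta$ and $T_0$ may vary with $T$. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm.

Let $\beta_h'$ be the first row of $\Theta_h$, and let $\sigma_h^2=\sum_{k<h}\|\beta_k\|^2$. The parameter of interest is $\nu'\beta_h$, for a given unit vector $\nu$ and horizon $h\ge1$.

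**Lag-Augmented Local Projection.** Let $X_t=(y_{t-1}',\dots,y_{t-p}')'$. Regress $y_{1,t+h}$ on $(y_t,X_t)$ over $t\in\mathcal T=\{p+1,\dots,T-h\}$. Denote the coefficient on $y_t$ by $\hat\beta(h,p)$ and the residual by $\hat\xi_t$. Let $\hat u_t$ be the residual from regressing $y_t$ on $X_t$ over the same dates. The Eicker–Huber–White standard error and the t-statistic are

$$\hat s(h,p)^2=\sum_{t\in\mathcal T}\hat\xi_t^2\Big\{\nu'\Big(\sum_{s\in\mathcal T}\hat u_s\hat u_s'\Big)^{-1}\hat u_t\Big\}^2,\qquad \hat t(h,p)=\frac{\nu'[\hat\beta(h,p)-\beta_h]}{\hat s(h,p)}.$$

This is MOPM's procedure, with no bias correction or sample splitting.

**Parameter Space.** Write the formal inverse of $\Theta(L)$ as $\sum_kA_kL^k$.

**Definition 1.** *For $\kappa>0$, $\mathcal L_T(\kappa)$ is the set of all $(\Theta,T_0)$ such that*

$$\sum_{k<T_0+2T}\|\Theta_k\|^2+\sum_{k\le T}\|A_k\|^2\le T^\kappa .$$

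The constant $\kappa$ can be arbitrarily large, and the researcher need not know it.

**Predictive Information.** Let $y_t^\circ$ follow (1) with i.i.d. $N(0,I)$ shocks. Define

$$\mathcal I_k=\log\det\operatorname{Var}(y_{T+1}^\circ,\dots,y_{T+k}^\circ),\qquad \delta_k=\log\det\operatorname{Var}(y_T^\circ\mid y_{T-1}^\circ,\dots,y_{T-k}^\circ).$$

Both are nonnegative functions of $(\Theta,T_0)$. The actual shocks need not be Gaussian. Given the history up to date $T$, the covariance matrix in $\mathcal I_k$ has determinant one. Hence $\mathcal I_k$ is twice the mutual information between that history and the next $k$ observations.

By the chain rule, $\mathcal I_p$ is the sum over $0\le k<p$ of $\log\det\operatorname{Var}(y^\circ_{T+1+k}\mid y^\circ_{T+k},\dots,y^\circ_{T+1})$. The $k$-th term equals $\delta_k$ if $T_0=\infty$. Otherwise, conditioning also on the first $k+1$ shocks reduces it to $\delta_k$. Thus $p\delta_p\le\mathcal I_p\le\mathcal I_T$, and

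$$B_p\equiv1+\mathcal I_p+T\delta_p\le1+2(T/p)\,\mathcal I_T. \tag{2}$$

### 3.2 Assumption on the Shocks

**Assumption 1.** *$u_t=\Omega_te_t$, where the vectors $e_t$ are independent of each other and of the $n\times n$ matrices $\{\Omega_s\}$, with mean zero and identity covariance matrix. For fixed constants $\underline c>0$ and $\bar C<\infty$, and for all $t$,*

$$E[\Omega_t\Omega_t'\mid\{\Omega_s\}_{s<t}]\succeq\underline cI,\qquad E\|e_t\|^{q_0}+E\|\Omega_t\|^{q_0}\le\bar C .$$

Stationarity is not required. Subject to the two bounds, the assumption covers i.i.d. shocks, variance breaks, and stochastic volatility. It also covers GARCH processes driven by the squares of independent symmetric innovations: let $e_t$ collect their signs and absorb their absolute values into $\Omega_t$.

### 3.3 Main Result

For $\eta\in(0,1/2)$, define the set of *admissible* lag lengths

$$\mathcal P(h)=\big\{p:\ 1\le p\le T^{1-\eta},\ \ B_p\sqrt{h/T}\le T^{-\eta}\big\}.$$

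**Proposition 1.** *Fix $\kappa>0$ and $\eta\in(0,1/2)$. There is a finite $q_0=q_0(n,\kappa,\eta)$ such that the following statements hold as $T\to\infty$. They are uniform over $\mathcal L_T(\kappa)$ and over all shock distributions that satisfy Assumption 1.*

*i) There are random variables $Z(h)$, not depending on $p$, such that, uniformly over all $h$ for which $\mathcal P(h)$ is nonempty,*

$$\sup_x|P(Z(h)\le x)-\Phi(x)|\to0\qquad\text{and}\qquad\max_{p\in\mathcal P(h)}|\hat t(h,p)-Z(h)|\overset{p}{\to}0 .$$

*ii) Uniformly over all $(h,p)$ with $1\le p\le T^{1-\eta}$ and $hB_p\le T^{1-\eta}$, with probability tending to one,*

$$|\nu'[\hat\beta(h,p)-\beta_h]|\le T^\eta\sigma_h\Big(\frac1{\sqrt T}+\frac{\sqrt h\,B_p}{T}\Big).$$

*Proof.* See Appendix A. ∎

**Remarks.**

1. By part (i), the interval $\nu'\hat\beta(h,\hat p)\pm z_{1-\alpha/2}\,\hat s(h,\hat p)$ has uniform asymptotic coverage $1-\alpha$ for *any* data-dependent $\hat p\in\mathcal P(h)$. Suppose the researcher is willing to assume $\mathcal I_T\le\bar{\mathcal I}$ for some $\bar{\mathcal I}\ge1$. By (2), for large $T$ every $p$ with
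$$T^{2\eta}\,\bar{\mathcal I}\sqrt{Th}\le p\le T^{1-\eta}$$
is admissible. Within this range, the post-selection problem of Leeb and Pötscher (2005) does not occur.

2. Long lags have no first-order cost. If $\Omega_t\Omega_t'=\Sigma$ is constant, the proof shows that $T\hat s(h,p)^2$ is asymptotically equivalent to $(\nu'\Sigma^{-1}\nu)\sum_{k<h}\beta_k'\Sigma\beta_k$ for all admissible $p$.

3. There is no high-level condition on the sample moments of the controls. Lemma A.3 derives the necessary bound from polynomial growth.

4. To illustrate the range of the result, let $y_t$ be a finite-order VARMA filter of an input process. The filter has bounded coefficients and no autoregressive or moving average roots inside the unit circle, and $T_0\le T$. Roots on the circle may be repeated, complex, or nearly cancelling. Appendix C verifies the following entries, where $\ll$ means smaller by some power of $T$.

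| Input process | $\mathcal I_T$ | Sufficient condition, given $p\ll T$ |
|---|---|---|
| White noise, with a VAR($p_0$) filter | $O(\log T)$ | $p\ge p_0$, $h\ll T$ |
| White noise or stationary fractional noise | $O(\log T)$ | $p\gg\sqrt{Th}$ |
| VAR($\infty$) with bounded spectral density, whose squared coefficients beyond lag $k$ sum to $O(k^{-2s})$, $s<1/2$ | $O(T^{1-2s})$ | $h\ll T^{4s-1}$, $p$ close enough to $T$ |
| $[I+T^{-s}\alpha(L)]u_t$ with $\alpha$ absolutely summable, $s<1/2$, and a VAR($p_0$) filter | $O(T^{1-2s})$ | $p\ge p_0$, $h\ll T^{4s-1}$ |

The last row recovers the exponent $1/4$ of Montiel Olea et al. (2026), now with unit roots and growing horizons.

## 4 Comparison With Other Inference Procedures

We now bound the performance of every possible procedure. It suffices to consider $n=1$. Fix $\kappa\ge2$. Let $\mathcal C_T(\bar{\mathcal I})$ contain the processes in $\mathcal L_T(\kappa)$ with $\mathcal I_T\le\bar{\mathcal I}$ and i.i.d. Gaussian shocks whose variance lies in $[1/2,1]$.

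**Proposition 2.** *Let $T\ge6$, $1\le h<T$, and $\bar{\mathcal I}\ge2\log(5T)$. Put $\Delta=\min\{h\bar{\mathcal I}/T,1\}/50$.*

*i) Suppose an interval covers $\beta_h$ with probability at least $1-\alpha$ throughout $\mathcal C_T(\bar{\mathcal I})$. Then, under the stationary AR(1) with coefficient $1-1/(4h)$ and unit shock variance, its length is at least $\Delta$ with probability at least $1-2\alpha$.*

*ii) Every estimator $\tilde\beta$ satisfies*

$$\sup P\big(|\tilde\beta-\beta_h|\ge\Delta/2\big)\ge\tfrac12,\qquad\sup P\big(|\tilde\beta-\beta_h|\ge\sigma_h/(2\sqrt T)\big)\ge\tfrac14,$$

*where the suprema run over the processes in $\mathcal C_T(\bar{\mathcal I})$ with $\max_{k\le h}|\beta_k|\le1$.*

*Proof.* See Appendix C. ∎

The bound in part (i) applies when the data come from an exact AR(1). No specification test can avoid it.

**Corollary.** *Let $a>0$, $\zeta\in[0,1)$, and $h=\lfloor T^\zeta\rfloor$. Consider the class $\mathcal C_T(T^a)$, and let LP use $p=\lfloor T^{1-\eta}\rfloor$ lags, for any sufficiently small $\eta>0$.*

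*i) If $2a+\zeta<1$, the LP interval has uniformly correct asymptotic coverage.*

*ii) If $2a+\zeta>1$, every interval with uniform asymptotic coverage $1-\alpha$ is longer than the LP interval by a power of $T$ along a sequence of AR(1) processes, with limiting probability at least $1-2\alpha$.*

*iii) If $a+\zeta<1$, no estimator has $|\tilde\beta-\beta_h|/\sigma_h$ uniformly of smaller order than $T^{-1/2}+T^{a+\zeta/2-1}$, and LP attains this rate up to a factor $O(T^{2\eta})$. If $a+\zeta\ge1$, no estimator is uniformly consistent.*

*Proof.* By (2), $B_p=O(T^{a+\eta})$. Proposition 1 then gives (i) and the upper bound in (iii). Under the AR(1) of Proposition 2, $B_p=O(\log T)$, so by Remark 2 the LP interval has length of order $T^{(\zeta-1)/2}$. Since $\Delta$ has order $T^{\min\{a+\zeta-1,0\}}$, (ii) follows. The lower bounds in (iii) follow from Proposition 2(ii), where $\sigma_h\le\sqrt h$. ∎

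## 5 Conclusion and Directions for Future Research

Among linear processes, predictive information determines when impulse response inference with the usual precision is possible. Ordinary LP works up to the boundary. Unit roots, cointegration, and long memory each add only a logarithmic amount of predictive information, which explains why one procedure can handle them all.

**Recommendations for Applied Practice.** The theory favors a generous lower limit on the lag length, and a higher one at longer horizons. Data-dependent selection above that limit is harmless to first order, provided that the number of controls remains small relative to the sample size. These conclusions are asymptotic, and we have not studied their finite-sample accuracy.

**Directions for Future Research.** We have located the boundary only up to small powers of $T$. It remains to determine what happens on the boundary itself, and when $p$ is proportional to $T$. It would also be useful to allow deterministic terms, leverage effects, and structural identification.

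## Appendix A Proof of Proposition 1

**Notation.** Throughout, $p\le T^{1-\eta}$ and $hB\le T^{1-\eta}$, where $B=B_p\ge1$. Admissibility implies both conditions. Let $N=T-h-p$, and let $P_X$ be the projection in $\mathbb R^N$ onto the span of the controls.

Put $b=T^\epsilon$. We write $x\lesssim y$ or $x=\tilde O(y)$ if $|x|\le b^Cy$ for all large $T$, with $C$ independent of $\epsilon$. In particular, constants and logarithms are $\lesssim1$. We choose $\epsilon<1$ so small that each of the finitely many factors $b^C$ below is at most $T^{\eta/10}$, and then set $q_0=\lceil16/\epsilon\rceil$. The symbol $T^C$ denotes some fixed power of $T$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(T^{-D})$ for every $D$. All bounds are uniform, so polynomially many such events hold simultaneously. In particular, they hold for all $p$ at once.

**Proof.** *Step 1: Truncation.* Let $\mathcal N_t$ be the union of $\{\|e_t\|>b\}$ and an independent event of probability $T^{-2}$. For $1\le t\le T$, replace $e_t$ on $\mathcal N_t$ by $E[e_t\mid\mathcal N_t]$. This conditional mean has norm at most $b+T^2\bar Cb^{1-q_0}\le2b$. The replacement preserves independence and zero means, and it changes the data with probability $o(1)$. We may therefore assume $\|e_t\|\le2b$ and $\operatorname{Var}(e_t)=I-o(1)\succeq I/2$.

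*Step 2: Coordinates for the controls.* A *filter* is a sequence $\varphi=(\varphi_k)_{1\le k<T+T_0}$ in $\mathbb R^n$, with norm $|\varphi|^2=\sum_k\|\varphi_k\|^2$. It generates the series $\sum_{k<t+T_0}\varphi_k'u_{t-k}$ for $t\in\mathcal T$.

To separate out the presample, let $\mathcal H=\mathbb R^{n(T-1)}\oplus\mathbb R^N$. For $f=(\varphi,d)\in\mathcal H$, define the series

$$[f]_t=\sum_{k=1}^{t-1}\varphi_k'u_{t-k}+\sqrt T\,d_t,\qquad t\in\mathcal T.$$

A filter $\varphi$ generates $[\bar\varphi]$, where $\bar\varphi\in\mathcal H$ consists of $\varphi_1,\dots,\varphi_{T-1}$ and $d_t=T^{-1/2}\sum_{t\le k<t+T_0}\varphi_k'u_{t-k}$. The linear map $\varphi\mapsto\bar\varphi$ involves only presample shocks. The Burkholder, Minkowski, and Markov inequalities give, for any finite list of fixed filters,

$$\textstyle\sum_j\|\bar\varphi^j\|^2\le b\sum_j|\varphi^j|^2\quad\text{with probability }1-O(T^{-8}). \tag{A.1}$$

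The series $a'X_t$ is generated by the filter $(\sum_{k=1}^pa_k'L^k)\Theta(L)$. Let $g$ denote its first $p$ coefficients. The map $a\mapsto g$ is unit triangular, and $\|a\|\le T^C\|g\|$ by Definition 1. Write the remaining coefficients as $K^\circ g$, and put $Kg=\overline{K^\circ g}$.

Let $\mathcal H_0\subset\mathcal H$ be the coordinate subspace of lags $1,\dots,p$. Then $Kg\perp\mathcal H_0$, and the span of the controls is $\{[g+Kg]:g\in\mathcal H_0\}$.

In the coordinates $g$, the covariance matrix that defines $\mathcal I_p$ dominates $G=I+K^{\circ\prime}K^\circ$. Hence $\log\det G\le\mathcal I_p$. Concavity of $\log\det$ and (A.1) give

$$\log\det(I+K'K)\le\log\det G+\|KG^{-1/2}\|_F^2\le\log\det G+b\|K^\circ G^{-1/2}\|_F^2\lesssim B, \tag{A.2}$$

where the last step uses $x/(1+x)\le\log(1+x)$. Likewise $\|K\|\le T^C$.

Define $J:\mathcal H_0\to\mathcal H$ by $Jg=g-(\tilde g+K\tilde g)$, where $\tilde g=(I+K'K)^{-1}g$. Write $\equiv$ for equality modulo the span of the controls. Then

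$$[Jg]\equiv[g],\qquad\|J\|_F^2=\operatorname{tr}\{K'K(I+K'K)^{-1}\}\lesssim B. \tag{A.3}$$

*Step 3: Omitted lags.* Let $D(L)$ be the polynomial of degree $p$ for which $D(L)y_T^\circ$ is the forecast error in the definition of $\delta_p$. Write $D(L)\Theta(L)=I+R(L)$, and discard the coefficients $R_k$ with $k\ge T+T_0$, which play no role in the sample. Then

$$\textstyle|R|^2=\sum_k\|R_k\|_F^2\le e^{\delta_p}-1\le2\delta_p.$$

Put $\tilde u_t=D(L)y_t=u_t+R(L)u_t$, and let $\psi_k'$ be the first row of the $k$-th coefficient of $D(L)^{-1}$. We have $y_t\equiv\tilde u_t$ and

$$y_{1,t+h}-\beta_h'y_t\equiv\sum_{j=1}^h\psi_{h-j}'\tilde u_{t+j}+(\psi_h-\beta_h)'\tilde u_t.$$

On either side, the terms in shocks dated $t$ or later sum to $\sigma_h\xi_t$, where

$$\xi_t=\sum_{j=1}^hc_j'u_{t+j},\qquad c_j=\beta_{h-j}/\sigma_h.$$

Let $\tau^2=\sum_{k<h}\|\psi_k\|^2$. Since $\Theta=D^{-1}(I+R)$, we have $\|\beta_k-\psi_k\|\le\tau|R|$ for $k\le h$. Therefore $\tau\le\sigma_h+\sqrt h|R|\tau$, and $h|R|^2\le2T^{-\eta}$ implies $\tau\le2\sigma_h$. The terms in earlier shocks on the right-hand side thus form a filter of norm at most $(\sqrt h\,\tau+\tau|R|)|R|\le4\sigma_h\sqrt h|R|$.

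By (A.1), there are $r_1,\dots,r_n,r_c\in\mathcal H$ such that

$$y_{i,t}\equiv u_{i,t}+[r_i]_t,\quad \frac{y_{1,t+h}-\beta_h'y_t}{\sigma_h}\equiv\xi_t+[r_c]_t,\quad T\|r_i\|^2\lesssim B,\quad T\|r_c\|^2\lesssim hB. \tag{A.4}$$

*Step 4: Conditioning.* Let $\Sigma_t=\Omega_t\operatorname{Var}(e_t)\Omega_t'$. For some constant $c_0>0$, with probability tending to one,

$$\sum_{T/3\le t\le2T/3}\Sigma_t\succeq c_0TI,\qquad\sum_{T/3\le t\le2T/3}\Sigma_{t+j}\otimes\Sigma_t\succeq c_0TI\quad(1\le j\le T/3). \tag{A.5}$$

To see this, use $\Sigma_t\succeq\Omega_t\Omega_t'/2$ and replace the latest factor in each summand by its conditional mean, which is at least $\underline cI$. The errors are martingales with fourth moments $O(T^2)$, so a union bound over $j$ applies.

With probability tending to one, we also have $\max_{1\le t\le T}\|\Omega_t\|\le b$, the presample contributions to all $y_t$ are at most $T^C$, and (A.2)–(A.4) hold for every $p$. These events depend only on $\{\Omega_t\}$ and the presample shocks. From now on we condition on a realization for which they hold. The only remaining randomness is $e=(e_1',\dots,e_T')'$, and $K,J,r_i,r_c$ are fixed. The matrix $\bar\Sigma=T^{-1}\sum_{t=1}^T\Sigma_t$ satisfies $\|\bar\Sigma\|+\|\bar\Sigma^{-1}\|\lesssim1$.

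*Step 5: Regression on lagged shocks.* Let $U$ be the matrix with rows $t\in\mathcal T$, columns $(k,i)$ for $-h\le k<T$ and $1\le i\le n$, and entries $u_{i,t-k}1\{t-k\ge1\}$. Put $S=U'U/N$. Let $\Pi$ be the coordinate projection onto lags $1,\dots,p$. Let $\Lambda$ equal $I_p\otimes\bar\Sigma^{-1}$ on these lags and zero elsewhere.

A *lead* is a vector supported on the lags $k\le0$. A *unit lead* $\iota$ is a coordinate vector of this kind, with lag $k(\iota)$. The subscript $i$ refers to the unit lead $(0,i)$. Let $c$ be the lead with block $c_j$ at lag $-j$. Then $Uc=\xi$, $\|c\|=1$, and $\|c\|_1\le\sqrt{nh}$.

With $m=\lceil2/\eta\rceil$, define for any lead $a$

$$\gamma_a=\sum_{j=0}^m(\Pi-\Lambda S\Pi)^j\Lambda Sa,\qquad w_a=U\gamma_a,\qquad v_a=Ua-w_a.$$

These are polynomial approximations to the coefficients, fitted values, and residuals from regressing $Ua$ on $p$ lagged shocks. Telescoping gives $\Lambda S(a-\gamma_a)=(\Pi-\Lambda S\Pi)^{m+1}\Lambda Sa$. Lemma A.1 below therefore implies that, w.o.p.,

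$$\|\Pi U'v_a\|\lesssim\|a\|,\qquad\|[f]\|\lesssim\sqrt T\|f\|\quad\text{for all leads }a\text{ and all }f\in\mathcal H. \tag{A.6}$$

*Step 6: Expansion of the estimator.* The bounds in this step hold w.o.p. Put $\rho_i=[J\gamma_i+r_i]$ and $\rho_c=[J\gamma_c+r_c]$. By (A.3) and (A.4), the residuals of $y_{i,t}$ and $(y_{1,t+h}-\beta_h'y_t)/\sigma_h$ after projection on the controls are

$$\hat u_i=(I-P_X)(v_i+\rho_i),\qquad o=(I-P_X)(v_c+\rho_c).$$

Lemmas A.2 and A.4, together with $\|c\|_1\le\sqrt{nh}$, give

$$\|\rho_i\|+\|P_Xv_i\|\lesssim\sqrt B,\qquad\|\rho_c\|+\|P_Xv_c\|\lesssim\sqrt{hB},\qquad|v_i'\rho_c|+|v_c'\rho_i|\lesssim\sqrt{hB}.$$

Using Lemma A.2(ii), we obtain

$$\hat u_i'o=(v_i+\rho_i)'(v_c+\rho_c)-(v_i+\rho_i)'P_X(v_c+\rho_c)=\sum_{t\in\mathcal T}u_{i,t}\xi_t+\tilde O(\sqrt p+\sqrt hB).$$

The same bounds show that

$$\hat u_i=u_i-w_i+\bar\rho_i,\qquad o=\xi-w_c+\bar\rho_c,\qquad\|\bar\rho_i\|^2\lesssim B,\qquad\|\bar\rho_c\|^2\lesssim hB. \tag{A.7}$$

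By Lemmas A.1 and A.2(i), it follows that $N^{-1}\sum_t\hat u_t\hat u_t'=\bar\Sigma+\tilde O(T^{-\eta/2})$.

Define $\chi_t=\xi_t\nu'\bar\Sigma^{-1}u_t$ and $W=\sum_{t=1}^{T-h}\chi_t$, neither of which depends on $p$. The Frisch–Waugh theorem and Lemma A.1 yield

$$N\nu'[\hat\beta(h,p)-\beta_h]/\sigma_h=W+\tilde O(T^{(1-\eta)/2}+\sqrt hB),\qquad W=\tilde O(\sqrt T). \tag{A.8}$$

This proves part (ii).

*Step 7: Standard error and limit distribution.* Now let $p$ be admissible, so that $\sqrt hB\le T^{1/2-\eta}$. Applying (A.8) to each coordinate of $\hat\beta$ gives $\|\hat\xi/\sigma_h-o\|\lesssim1$. By (A.7) and Lemma A.2(i), the error $d_t=\hat\xi_t/\sigma_h-\xi_t$ satisfies $\|d\|^2\lesssim p+hB$ and $\max_t|d_t|\lesssim\sqrt{hB}$. Now write

$$\hat\xi_t\hat u_{i,t}/\sigma_h-\xi_tu_{i,t}=d_t(u_{i,t}-w_{i,t})+\xi_t(\bar\rho_{i,t}-w_{i,t})+d_t\bar\rho_{i,t}.$$

Since $u_{i,t}$, $w_{i,t}$, and $\xi_t$ are all $\tilde O(1)$, this vector has norm $\tilde O(\sqrt p+\sqrt hB)$. Hence, w.o.p.,

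$$N\hat s(h,p)/\sigma_h=\Big(\sum_{t=1}^{T-h}\chi_t^2\Big)^{1/2}+\tilde O(T^{(1-\eta)/2}). \tag{A.9}$$

Let $\tilde\nu=\bar\Sigma^{-1}\nu$. By (A.5),

$$V=\sum_tE\chi_t^2=\sum_t\sum_j(c_j'\Sigma_{t+j}c_j)(\tilde\nu'\Sigma_t\tilde\nu)\gtrsim T.$$

The $\chi_t$ are $h$-dependent with $E\chi_t^4\lesssim1$, so $\operatorname{Var}(\sum_t\chi_t^2)\lesssim Th$. Consequently $\sum_t\chi_t^2/V\overset p\to1$ and $\sum_tE\chi_t^4/V^2\to0$.

As in MOPM, the $\chi_t$ are martingale differences in reverse time. For a martingale difference array, these two limits imply that $Z(h)=W/\sqrt V$ is asymptotically standard normal (McLeish, 1974, Theorem 2.3). The argument applies along every sequence of parameters, horizons, and conditioning values, so the convergence is uniform. Dividing (A.8) by (A.9) proves part (i). ∎

The four lemmas used above hold under the conditioning of Step 4. They are proved in Appendix B.

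**Lemma A.1** (Sample moments). *Let $F(\lambda)=T^{-1/2}\sum_{s=1}^Tu_se^{\mathrm is\lambda}$. The following hold w.o.p.*

*i) $\sup_\lambda\|F(\lambda)\|\lesssim1$ and $\|U\|\lesssim\sqrt T$.*

*ii) $\|\Pi-\Lambda S\Pi\|+\|N^{-1}\sum_{t\in\mathcal T}u_tu_t'-\bar\Sigma\|\lesssim T^{-\eta/2}$.*

*iii) $\max_t|\xi_t|\lesssim1$, and $\|\sum_{t=1}^ku_t\xi_t\|\lesssim\sqrt k$ for all $k\le T-h$.*

*iv) $\|\Pi Sa\|^2\lesssim p/T$ for any fixed lead $a$ with $\|a\|=1$.*

**Lemma A.2** (Regression on lagged shocks). *For fixed $f\in\mathcal H$, the following hold w.o.p.*

*i) $\|w_i\|^2+\|w_c\|^2\lesssim p$, $\ \max_t|w_{i,t}|\lesssim1$, and $\max_t|w_{c,t}|\lesssim\sqrt h$.*

*ii) $v_i'v_c=\sum_{t\in\mathcal T}u_{i,t}\xi_t+\tilde O(\sqrt{p+h})$.*

*iii) $\|[J\gamma_i]\|\lesssim\|J\|_F$ and $\|[J\gamma_c]\|\lesssim\sqrt h\|J\|_F$.*

*iv) $|v_i'[f]|\lesssim\sqrt T\|f\|$ and $|v_c'[f]|\lesssim\sqrt{Th}\|f\|$.*

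*v) $|v_i'[J\gamma_c]|+|v_c'[J\gamma_i]|\lesssim\sqrt h\|J\|_F$.*

**Lemma A.3** (Variation in the controls). *W.o.p., $\|[g+Kg]\|\gtrsim\sqrt T\|g\|$ for all $g\in\mathcal H_0$.*

**Lemma A.4** (Cost of changing the controls). *W.o.p., $\|P_Xv_\iota\|^2\lesssim B$ for every unit lead $\iota$.*

## Appendix B Additional Proofs

### B.1 Three Tools

Write a polynomial in the coordinates of $e$ as $f=\sum_\mu f_\mu e^\mu$, where the monomials $e^\mu$ need not be distinct. Define

$$\langle\!\langle f,f'\rangle\!\rangle=\sum|f_\mu||f'_{\mu'}|,$$

where the sum runs over the pairs for which no date appears exactly once in $e^\mu e^{\mu'}$. For bounded degrees, $|Eff'|\lesssim\langle\!\langle f,f'\rangle\!\rangle$.

**Lemma B.1.** *If $f$ has bounded degree, then $f^2\lesssim\langle\!\langle f,f\rangle\!\rangle$ w.o.p.*

*Proof.* In each monomial, split the factor belonging to each date into its mean and a centered part. This gives $f=\sum_Df_D$ over sets of dates $D$ of bounded size. Each $f_D$ depends only on $(e_s)_{s\in D}$ and has conditional mean zero in every argument.

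A monomial contributes to $f_D$ only if it contains all dates in $D$ and contains no other date exactly once. Any two monomials that contribute to the same $f_D$ therefore form a pair counted in $\langle\!\langle f,f\rangle\!\rangle$. Each monomial contributes to boundedly many $f_D$, so $\sum_D\sup f_D^2\lesssim\langle\!\langle f,f\rangle\!\rangle$.

Group the $f_D$ by their latest date, apply Burkholder's inequality, and induct on the size of $D$. This yields $\|f\|_{L^q}^2\le C_q\sum_D\sup f_D^2$ for every $q\ge2$. Markov's inequality completes the proof. ∎

An *alternating sum* of degree $d$ and level $\ell\ge1$ is a polynomial

$$\sum f_{s_1\dots s_d}\,e_{i_1,s_1}\cdots e_{i_d,s_d},\qquad|f_{s_1\dots s_d}|\lesssim T^{-(d-1)/2},$$

where the sum runs over dates in $\{1,\dots,T\}$ with $s_1-s_2+s_3-\cdots=\ell$. We call it *short* if three further conditions hold in all its terms:

- the degree $d\ge4$ is even;
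- each difference $s_{2j-1}-s_{2j}$ lies in a fixed set of at most $2p$ values;
- the first and last of these differences are nonzero.

**Lemma B.2.** *Let $f,f'$ be alternating sums of bounded degrees $d,d'$ and levels $\ell,\ell'$. Then $|Ef|\lesssim T^{-1/2}$, and*

$$\langle\!\langle f,f'\rangle\!\rangle\lesssim T^{-1}+1\{\ell=\ell',\ d+d'\text{ even}\}.$$

*If both are short, the indicator can be multiplied by $p/T$.*

*Proof.* A term of $f$ with nonzero mean has at most $d/2$ distinct dates. They satisfy one linear equation, which is nontrivial because $\ell\ne0$. There are $O(T^{d/2-1})$ such terms, which proves the first claim.

For the second claim, partition the $d+d'$ positions into blocks of equal dates. There are boundedly many partitions, each with $k\le(d+d')/2$ blocks. The levels impose two linear equations on the $k$ dates, and neither linear form vanishes. Each solution has weight $\lesssim T^{1-(d+d')/2}$. If the forms are linearly independent, there are at most $T^{k-2}$ solutions, which contribute $\lesssim T^{-1}$.

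Suppose instead that the forms are proportional, so that there are at most $T^{k-1}$ solutions. The coefficients of a form sum to zero for even degree and to one for odd degree. Hence $d+d'$ is even. If $k<(d+d')/2$, the contribution is again $\lesssim T^{-1}$.

In the remaining case, all blocks are pairs and the contribution is $\lesssim1$. A block with a nonzero coefficient must have one position in each monomial, so its two coefficients are $\pm1$. The forms then agree up to sign, which forces $\ell=\ell'$.

Finally, consider this last case for short sums. Form a graph whose vertices are the blocks, with one edge for each difference $s_{2j-1}-s_{2j}$ in either monomial. Every vertex has degree two, so the graph is a union of cycles. At least four edges are not loops. A cycle of length $r\ge2$ supplies $r-1\ge r/2$ linearly independent differences, so the differences have rank at least two. One of them is therefore independent of the common level form. It takes at most $2p$ values, which leaves at most $2pT^{k-2}$ solutions. ∎

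Let $x^{(s)}$ denote the value of $x=x(e)$ after $e_s$ is replaced by another vector of norm at most $2b$. We call a random vector $x$ *regular* if $\|Ex\|\lesssim1$ and, for every $e$ and every vector $a$,

$$\sum_{s=1}^T\sup|a'(x-x^{(s)})|^2\lesssim\|a\|^2, \tag{B.1}$$

where the supremum is over the replacement. For example, $e$ itself is regular.

**Lemma B.3.** *Let $x,z$ be regular, let $H$ be a fixed matrix, and let $q\ge2$. Each of the following holds with probability at least $1-e^{-q}$:*

$$\|Hx\|\lesssim\|H\|_F+\sqrt q\|H\|,\qquad|z'Hx-Ez'Hx|\lesssim\sqrt q\|H\|_F+q\|H\|.$$

*Proof.* Theorem 2 of Boucheron, Bousquet, Lugosi, and Massart (2005) implies that any function $f$ of independent variables satisfies

$$\|(f-Ef)_+\|_{L^q}\le2\sqrt q\,\Big\|\Big\{\sum_s\sup(f-f^{(s)})_+^2\Big\}^{1/2}\Big\|_{L^q},\qquad q\ge2.$$

Applying this with $q=2$ to each coordinate of $\pm Hx$ gives $E\|Hx\|^2\lesssim\|H\|_F^2$. Moreover, $\|Hx\|-\|Hx^{(s)}\|\le a'H(x-x^{(s)})$ with $a=Hx/\|Hx\|$. By (B.1), the $L^q$ norm of $\|Hx\|$ is therefore $\lesssim\|H\|_F+\sqrt q\|H\|$.

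For $f=z'Hx$, write

$$f-f^{(s)}=(z-z^{(s)})'Hx+z'H(x-x^{(s)})-(z-z^{(s)})'H(x-x^{(s)}).$$

Condition (B.1) implies $\|z-z^{(s)}\|\lesssim1$ and $\sum_s\sup\|H(x-x^{(s)})\|^2\lesssim\|H\|_F^2$. Thus

$$\textstyle\sum_s\sup|f-f^{(s)}|^2\lesssim\|Hx\|^2+\|H'z\|^2+\|H\|_F^2.$$

Apply the moment inequality to $\pm f$, and use Markov's inequality for both claims. ∎

Taking $q=b$ shows that both left-hand sides in Lemma B.3 are $\lesssim\|H\|_F$ w.o.p.

### B.2 Proof of Lemma A.1

Let $\Gamma_k=\sum_su_su_{s-k}'$, summed over dates in $\{1,\dots,T\}$. Lemma B.1 and a grid of $T^C$ frequencies give, for all intervals of dates $D$,

$$\sup_\lambda\Big\|\sum_{s\in D}u_se^{\mathrm is\lambda}\Big\|^2\lesssim|D|,\qquad\sup_\lambda\Big\|\sum_{0<|k|<p}\Gamma_ke^{\mathrm ik\lambda}\Big\|^2\lesssim pT.$$

Since $U$ is a submatrix of the convolution operator with symbol $\sqrt TF$, part (i) follows.

On lags $1,\dots,p$, the matrix $NS$ differs from the block Toeplitz matrix of the $\Gamma_k$ only through the omission of rows at the two ends of the sample. Those rows involve at most $p+h$ consecutive shocks at each end, so the difference has norm $\lesssim p+h$. The off-diagonal part of the Toeplitz matrix has norm $\lesssim\sqrt{pT}$. Hoeffding's inequality gives $\Gamma_0=T\bar\Sigma+\tilde O(\sqrt T)$. This proves (ii).

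Parts (iii) and (iv) follow from Lemma B.1, applied to each coordinate. Each expression is a sum over distinct dates or distinct pairs of dates, and $\|c\|=\|a\|=1$. ∎

### B.3 Proof of Lemma A.2

For a lead $a$, let $x_a=\sqrt T\gamma_a$. Let $z_a\in\mathcal H$ have first block $U'v_a/\sqrt T$ on lags $p<k<T$ and zero on lags $k\le p$, and second block $v_a$. By (A.6),

$$v_a'[f]=\sqrt T\,z_a'f+\tilde O(\|a\|\|f\|)\quad\text{for all }f\in\mathcal H. \tag{B.2}$$

*Moments.* Let $\iota$ be a unit lead. An entry of $S(\Lambda S)^{M-1}\iota$ at lag $k_0\ge1$ is a combination, with coefficients $\lesssim1$, of boundedly many sums

$$N^{-M}\sum_{k_1,\dots,k_{M-1}=1}^p\ \sum_{t_1,\dots,t_M\in\mathcal T}\ \prod_{j=1}^Mu_{\cdot,t_j-k_j}\,u_{\cdot,t_j-k_{j-1}},\qquad k_M=k(\iota). \tag{B.3}$$

The $2M$ dates determine all the summation indices, and their alternating sum is $k_0-k(\iota)$. Substituting $u_s=\Omega_se_s$, we obtain two descriptions.

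- The entries of $x_\iota$, and of the first block of $z_\iota$, at lag $k$ consist of boundedly many alternating sums of even degree and level $k-k(\iota)$.
- The entries of $w_\iota$ and $v_\iota$ at date $t$ consist of boundedly many alternating sums of odd degree and level $t-k(\iota)$. For $w_\iota$, multiply (B.3) by $u_{\cdot,t-k_0}$ and sum over $k_0\le p$.

By Lemma B.2, the means of $x_\iota$, $z_\iota$, and $w_\iota$ have norm $\lesssim1$.

The same lemma shows that the entries of $Ez_ix_c'$ are $\lesssim\|c\|_1/T$, with one exception. At first-block positions with lags $k>p\ge k'$ and $k=k'+j$, there is an additional term $\lesssim\|c_j\|$. For each $j$ there are at most $n^2j$ such positions. In $Ez_cx_i'$ there is no exception, because $k+j=k'$ is impossible. Hence

$$\|Ez_ix_c'\|_F+\|Ez_cx_i'\|_F\lesssim\sqrt h. \tag{B.4}$$

*Regularity.* Identify sequences with their Fourier series. Then $U/\sqrt T$ and $U'/\sqrt T$ act by multiplication with $F$ or its conjugate, followed by restriction to an interval of at most $2T$ Fourier coefficients. The map $\Lambda$ is such a restriction followed by a constant matrix. Each restriction has norm at most one on $L^2$ and $O(\log T)$ on $L^\infty$. The Fourier series of $\iota$ has modulus one.

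It follows that each block of $x_\iota$, $z_\iota$, and $w_\iota$ is a sum of boundedly many terms $\sqrt T\,Q(F,\dots,F)$, where $Q$ is real-multilinear and

$$\|Q(F_1,\dots,F_d)\|\lesssim\|F_j\|_{L^2}\prod_{l\ne j}\|F_l\|_{L^\infty}\quad\text{for every }j.$$

To obtain this bound, estimate the operations before $F_j$ in $L^\infty$ and those after it in $L^2$.

Choose an odd, twice differentiable function $\phi$ with $|\phi|+|\phi'|+|\phi''|\lesssim1$ that equals the identity up to the bound on $F$ in Lemma A.1(i). Apply $\phi$ to the real and imaginary parts of $F$, and replace $F$ by $\phi(F)$ in every $Q$. The modified vectors equal the original ones w.o.p. Both versions are bounded by $T^C$, so all the moment bounds above are preserved. We use the modified versions from now on.

Replacing $e_s$ changes $F$ by $T^{-1/2}\Delta_se^{\mathrm is\lambda}$, where $\|\Delta_s\|\lesssim1$. By Taylor's theorem, a modified term changes by

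$$\dot Q(\Delta_se^{\mathrm is\lambda})+\tilde O(T^{-1/2}).$$

Here $\dot Q$ is a real-linear map on $L^2$ that has norm $\lesssim1$ and does not depend on $s$. Bessel's inequality gives (B.1) for the linear part. The $T$ squared remainders sum to $\tilde O(1)$.

Thus $x_\iota$, $z_\iota$, and $w_\iota$ are regular. By the triangle inequality, so are $x_c/\sqrt h$, $z_c/\sqrt h$, and $w_c/\sqrt h$.

*Conclusion.* We have $\|w_a\|\lesssim\sqrt T\|\Pi Sa\|$, so Lemma A.1(iv) gives the norm bounds in (i). Lemma B.3 gives the coordinate bounds in (i). Combined with (A.6) and (B.2), it also gives (iii) and (iv). Part (v) follows from (B.2), (B.4), and the bilinear bound in Lemma B.3, applied to $z_i'Jx_c$ and $z_c'Jx_i$.

For (ii), (A.6) gives $v_i'v_c=u_i'\xi-u_i'w_c+\tilde O(1)$. If $k(\iota)=-j<0$, then $u_i'w_\iota/\sqrt T$ is built from $\sqrt T$ times sums (B.3) with $k_0=0$ and $M\ge2$. These are short alternating sums of level $j$. Lemmas B.1 and B.2 yield

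$$(u_i'w_c)^2\lesssim\|c\|_1^2+p\|c\|^2\lesssim h+p.\qquad∎$$

### B.4 Proof of Lemma A.3

The idea is to split the controls into narrow frequency bands. Within each band they have only logarithmic dimension.

Let $\|a\|=1$, and let $\varphi$ be the filter that generates $\zeta_t=a'X_t$. Its first $p$ coefficients $g$ satisfy $\|g\|\ge T^{-C}$. Fix a large constant $D$.

*Localization.* Let $(k_0,\dots,k_\ell)$ be the $M$-fold convolution of the indicator of $\lceil pT^{\eta/2}\rceil$ consecutive integers, scaled so that $\sum_jk_j^2=1$. For $1/p\le|\lambda|\le\pi$, its Fourier series satisfies

$$|\hat k(\lambda)|\le\sqrt T(\pi T^{-\eta/2})^M\le T^{-D},$$

provided that the constant $M$ is large enough. Put $L=p+\ell=O(T^{1-\eta/2})$.

For $\omega\in\{2\pi j/(\ell+1):0\le j\le\ell\}$ and $L<t\le T-h$, define

$$\zeta_t^\omega=\sum_jk_je^{\mathrm ij\omega}\zeta_{t-j},\qquad\psi^\omega_l=\sum_jk_je^{\mathrm ij\omega}\varphi_{l-j}\quad(1\le l\le L),$$

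with $\varphi_l=0$ for $l\le0$. Parseval's identity gives

$$\|\zeta\|^2\ge\operatorname{avg}_\omega\|\zeta^\omega\|^2,\qquad\operatorname{avg}_\omega\|\psi^\omega\|^2\ge\|g\|^2. \tag{B.5}$$

*Fixed $a$ and $\omega$.* The variable $\zeta_t^\omega$ equals $\sum_{l\le L}(\psi_l^\omega)'u_{t-l}$ plus a function of earlier shocks. The variance of the first part is $\lesssim\|\psi^\omega\|^2$. By (A.5), these variances sum to at least $c_0T\|\psi^\omega\|^2$. Hence $\gtrsim T$ dates have variance at least $c_0\|\psi^\omega\|^2/2$.

At any such date, condition on the shocks before $t-L$. The conditional fourth moment of $|\zeta^\omega_t|$ is $\lesssim$ the square of its conditional second moment. By the Paley–Zygmund inequality, the event $|\zeta_t^\omega|^2\ge c_0\|\psi^\omega\|^2/4$ has conditional probability $\gtrsim1$.

Within each residue class modulo $L$, Azuma's inequality shows that the number of these events is within $(T/L)^{3/4}$ of the sum of their conditional probabilities. The exceptional probability is at most $2\exp(-c_1T^{\eta/4})$ for a constant $c_1>0$. Summing over the classes, $\gtrsim T$ of the events occur. Thus

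$$\|\zeta^\omega\|\gtrsim\sqrt T\|\psi^\omega\|\quad\text{with probability at least }1-2T\exp(-c_1T^{\eta/4}). \tag{B.6}$$

*All $a$.* Both $\zeta^\omega$ and $\psi^\omega$ depend on $a$ only through the function $\hat k(\lambda+\omega)\hat a(\lambda)\in L^2$. They do so linearly, with operator norm at most $T^C$, where $C$ does not depend on $D$.

On the arc $|\lambda+\omega|\le1/p$, the Taylor polynomial of $\hat a$ of degree $r-1$ has error at most $\sqrt p/r!$. Off the arc, the product is at most $\sqrt p\,T^{-D}$. These functions therefore lie within $T^{1-D}$ of a space of dimension $O(\log T)$. They admit a net of mesh $O(T^{1-D})$ with $\exp\{O(\log^2T)\}$ elements.

A union bound in (B.6) now gives $\|\zeta^\omega\|\ge b^{-C}\sqrt T\|\psi^\omega\|-T^{C-D}$ for all $a$ and $\omega$, w.o.p. For large $D$, the lemma follows from (B.5) and $\|g\|\ge T^{-C}$. ∎

### B.5 Proof of Lemma A.4

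Write $v=v_\iota$ and $w=w_\iota$. We first prove a self-normalized bound. If $\mathcal H_1\subset\mathcal H$ is a fixed subspace of dimension at most $R$, where $R\ge1$, then w.o.p.

$$|v'[f]|\lesssim\sqrt R\,(\|[f]\|+1)\quad\text{for all }f\in\mathcal H_1\text{ with }\|f\|\le T^C. \tag{B.7}$$

Put $q=bR$. It suffices to check (B.7) on a net with $\exp\{O(R\log T)\}$ elements. We therefore fix $f$ and prove the bound with failure probability $O(e^{-q}\log T)$.

*Removing the linear part of $w$.* Let $s(t)=t-k(\iota)\ge t$. By Lemma B.2, $\|Ew_te_s\|\lesssim T^{-1}$ for $s\ne s(t)$, and $\|Ew_te_{s(t)}\|\lesssim1$. Define

$$a_t=\operatorname{Var}(e_{s(t)})^{-1}Ew_te_{s(t)},\qquad w_t^\circ=w_t-a_t'e_{s(t)}.$$

Then $w^\circ$ is regular and $\|Ew^\circ e'\|_F\lesssim1$. Also $v=\varepsilon-w^\circ$, where $\varepsilon_t$ is linear in $e_{s(t)}$ and $|\varepsilon_t|\lesssim1$.

*The martingale part.* Because $[f]_t$ depends only on shocks before date $t$, Hoeffding's lemma gives

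$$E\exp\{\lambda\varepsilon'[f]-\lambda^2b^C\|[f]\|^2\}\le1\quad\text{for all real }\lambda.$$

Since $\|[f]\|\le T^C$, we can apply this on a dyadic grid of $O(\log T)$ values of $\pm\lambda$. We obtain $|\varepsilon'[f]|\lesssim\sqrt q(\|[f]\|+1)$ with the required probability.

*The remaining part.* Write $[f]=f_0+Me$, with $f_0$ and $M$ fixed. Let $M_0$ be $M$ with the direction $f_0$ projected out of its columns. Denote the singular values of $M_0$ by $s_1\ge s_2\ge\cdots$, extended by zeros. For an integer $R'$ to be chosen, put

$$\textstyle\tau^2=\sum_j\min\{s_j^2,s_{R'}^2\}.$$

Let $H$ be $M_0'M_0$ with its eigenvalues capped at $s_{R'}^2$. Then

$$\|[f]\|^2\ge e'He,\qquad Ee'He\ge\tau^2/2,\qquad\|H\|\le\tau^2/R',\qquad\|H\|_F\le\tau^2/\sqrt{R'}.$$

Take $R'=\lceil b^Cq\rceil$ with $C$ large enough. Lemma B.3 then gives $\|[f]\|\ge\tau/2$ with probability at least $1-e^{-q}$.

Let $P_1$ project onto the span of $f_0$ and the leading $R'$ left singular vectors of $M_0$. Put $M_1=(I-P_1)M_0$. Then

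$$[f]=P_1[f]+M_1e,\qquad\|M_1\|_F\le\tau,\qquad\|M_1\|\le\tau/\sqrt{R'}.$$

Moreover, $|Ew^{\circ\prime}M_1e|\le\|M_1\|_F\|Ew^\circ e'\|_F\lesssim\tau$. By Lemma B.3, with probability at least $1-2e^{-q}$,

$$\|P_1w^\circ\|\lesssim\sqrt q,\qquad|w^{\circ\prime}M_1e|\lesssim\sqrt q\,\tau.$$

Together these bounds give $|w^{\circ\prime}[f]|\lesssim\sqrt q\|[f]\|$, which proves (B.7).

*Application to the controls.* Split the singular value decomposition as $K=K_1+K_2$, where $K_1$ contains the singular values above one. By (A.2), $\operatorname{rank}K_1+\|K_2\|_F^2\lesssim B$.

Let $g\in\mathcal H_0$ with $\|g\|=1$. By (A.6), (B.2), and Lemma B.3,

$$|v'[g+K_2g]|\lesssim1+\sqrt T\|K_2'z_\iota\|\lesssim\sqrt{TB}.$$

Next apply (B.7) to the range of $K_1$. Since $\|[g+K_2g]\|\lesssim\sqrt T$,

$$|v'[K_1g]|\lesssim\sqrt B\,(\|[g+Kg]\|+\sqrt T).$$

Both bounds hold for all $g$ at once. Lemma A.3 turns their sum into $|v'[g+Kg]|\lesssim\sqrt B\,\|[g+Kg]\|$. Since the vectors $[g+Kg]$ span the controls, this is the claim. ∎

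## Appendix C Lower Bounds and Examples

### C.1 Proof of Proposition 2

Define

$$\rho=1-\frac1{4h},\qquad d=\frac1{16}\min\Big\{\frac{\bar{\mathcal I}}T,\frac1h\Big\},\qquad\theta=\rho(1-d),\qquad\lambda^2=\frac{d(1-\rho\theta)}{1-d}.$$

Since $1-\rho\theta\le9/(16h)$, we have $\lambda^2\le0.6\,d/h<(1-\rho)^2$. For an integer $M>T$, compare the two stationary processes

$$y_t=\frac{u_t}{1-\rho L},\quad\operatorname{Var}(u_t)=1;\qquad\qquad y_t=\frac1{1-\theta L}\Big(1+\frac{\lambda L^M}{1-\rho L}\Big)u_t,\quad\operatorname{Var}(u_t)=1-d.$$

Both representations are invertible. Their responses at horizon $h$ differ by

$$\rho^h-\theta^h\ge\tfrac34(1-e^{-hd})\ge\tfrac38hd\ge\Delta.$$

*The two processes are nearly indistinguishable.* For $|z|=1$, we have $|1-\rho z|^2+\lambda^2=|1-\theta z|^2/(1-d)$. The spectral density of the second process therefore equals that of the first plus $\operatorname{Re}\{z^M\phi(z)\}$, for a continuous function $\phi$ that does not depend on $M$. By the Riemann–Lebesgue lemma, the covariance matrices of $(y_1,\dots,y_T)$ agree in the limit $M\to\infty$. The total variation distance between the two Gaussian samples thus tends to zero.

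*Both belong to the class.* For the first process, $\mathcal I_T=-\log(1-\rho^2)\le\log(4h)$. For the second, $\operatorname{Var}(y_t^\circ)\le5h$ when $M$ is large. Apply Hadamard's inequality to $y^\circ_{T+1}$ and the subsequent quasi-differences $y^\circ_t-\theta y^\circ_{t-1}$. This gives

$$\mathcal I_T\le\log(5h)+\frac{T\lambda^2}{1-\rho^2}\le\log(5T)+0.15\,\bar{\mathcal I}\le\bar{\mathcal I}.$$

In both cases the sum in Definition 1 is at most $5h+2\le T^2$, and $|\beta_k|\le1$ for $k\le h$.

*Conclusion.* Let $M\to\infty$. Under the first process, a valid interval contains each of $\rho^h$ and $\theta^h$ with probability at least $1-\alpha$. This proves (i). No estimator can be strictly within $\Delta/2$ of both values, which proves the first bound in (ii).

For the second bound, take $T_0=0$ and compare white noise with $y_t=T^{-1/2}y_{t-h}+u_t$. Both have $\sigma_h=1$ and $\mathcal I_T\le2$, and their responses differ by $T^{-1/2}$. The Kullback–Leibler divergence of the former from the latter is at most $1/2$, so the total variation distance is at most $1/2$. Every estimator therefore errs by at least $1/(2\sqrt T)$ with probability at least $1/4$ under one of them. ∎

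### C.2 Verification of the Examples in Remark 4

A bounded companion matrix with spectral radius at most one has polynomially bounded powers, by Schur triangularization. The VARMA filter and its inverse therefore grow polynomially, and Definition 1 holds in every example.

Next, we show that a VARMA filter of order $p_0$ adds only $O(\log T)$ to the predictive information. Stack $y_{T+1},\dots,y_{2T}$ as $\mathbf T(u^{\text{new}}+Hu^{\text{old}})$, where $\mathbf T$ is unit triangular and $u^{\text{old}}$ collects the shocks up to date $T$. Then $\mathcal I_T=\log\det(I+HH')$ and $\|H\|\le T^C$.

Values dated $T$ or earlier enter only the first $p_0$ equations of the VARMA recursion. Hence $H$ differs from the corresponding matrix for the input process by a matrix of rank at most $np_0$. Interlacing of singular values proves the claim.

It remains to bound the information of the inputs. Since $\mathcal I_T$ increases with $T_0$, we may take $T_0=\infty$, in which case $\mathcal I_T=\sum_{k<T}\delta_k$.

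- Fractional noise with memory parameter $d\in(-1/2,1/2)$ has partial autocorrelations $d/(k-d)$ (Hosking, 1981). Thus $\delta_k=O(1/k)$, and the same holds for a diagonal fractional filter.
- For the VAR($\infty$) input, truncating the autoregression at lag $k$ gives $\delta_k=O(k^{-2s})$.
- For the locally misspecified input, the zero forecast gives $\delta_k=O(T^{-2s})$.

For $y_t$ itself, a VAR($p_0$) filter and $p\ge p_0$ give $\delta_p=0$ in the first row of the table and $\delta_p=O(T^{-2s})$ in the last. The sufficient conditions now follow from (2). ∎
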